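# High energy resummation of vetoed transverse momentum distributions: jet vetoes and beam thrust

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the leading-logarithmic high-energy resummation of transverse momentum distributions to measurements which also constrain the accompanying radiation. For any infrared-safe weight which is a product over emitted partons, the $\overline{\rm MS}$ distribution follows from the inclusive formula by acting on each ladder with an explicit finite operator. For Higgs production with a jet veto, we obtain the small-$x$ limit of the beam function up to four loops. For beam thrust the high-energy logarithms become double, and we resum their three highest towers to all orders, with full flavour dependence. This reproduces the corresponding terms of the three-loop $N$-jettiness gluon beam function and predicts those at four loops. The leading logarithms of the quark beam function are also resummed.

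## 1 High-energy factorization and vetoes

High-energy factorization [1,2] gives the leading logarithms (LL$x$) of $x=Q^2/s$ to all orders in $\alpha_s$, starting from a Born cross section with off-shell gluons. It was extended to rapidity distributions in Ref. [3], and to transverse momentum distributions by Forte and Muselli [4]. Their formula has since been combined with Sudakov resummation [5], applied with finite quark masses [6], and generalized to multi-differential distributions [7] and inclusive jets [8]. Next-to-leading corrections at small transverse momentum were studied in Ref. [9].

In all these results the radiation from the ladders is integrated over freely. Many measurements restrict it instead, through a jet veto or an event shape. Exclusive high-energy calculations exist, but they answer other questions. The Monte Carlo approach of Ref. [10] avoids initial-state collinear singularities by a cut on the outermost partons. The generating function of Refs. [11,12] sums logarithms of the resolution scale in jet rates. Ref. [12], which showed that collinear singularities factorize from these rates, is the closest precedent for our Sect. 3. To our knowledge, no $\overline{\rm MS}$ resummation of a vetoed transverse momentum distribution is available.

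A veto can change the logarithmic structure. The beam function for beam thrust and $N$-jettiness [13] is known at two [14] and three loops [15,16]. In the gluon channel the three-loop result behaves as $\ln^5 z/z$, whereas single-logarithmic resummation allows at most $\ln^2z/z$. We know of no all-order description of these terms.

Here we derive a formula which covers both kinds of veto and contains that of Ref. [4] as a special case. We recall the inclusive ladder in Sect. 2, obtain the general result in Sect. 3, and apply it to a jet veto in Sect. 4. In Sect. 5 we treat beam thrust, going two towers beyond the leading one, and in Sect. 6 we compare to fixed order. The derivations are perturbative, and rest on multi-Regge factorization and, in Sect. 5, on expansion by regions [17].

## 2 The inclusive ladder

We consider $g(p)+g(n)\to\mathcal S+X$, where $\mathcal S$ is a colour singlet of mass $Q$. As in Ref. [4], we assume that the hard part has no collinear singularities. We work in $d=4+2\epsilon$ dimensions, take Mellin moments with weight $x^{N-1}$, and write
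$$\bar\alpha=\frac{C_A\alpha_s}{\pi},\qquad \lambda=\frac{\bar\alpha}{N}.$$

Let $k^-=zp^-$ be the light-cone momentum of $\mathcal S$ along $p$. We label an emission from this leg by its transverse momentum $\mathbf q$ and by $y=\ln(q^-/k^-)$. The scattered incoming parton sits at $y=Y\equiv\ln(1/z)$.

At LL$x$ the emissions are strongly ordered in $y$, and the squared amplitudes factorize for each multiplicity [18,19]. Each emission gives a factor $\bar\alpha\,dy\,[dq]/q^2$, where $[dq]$ is the $d$-dimensional continuation of $d^2q/\pi$. A $t$-channel gluon of transverse momentum $\mathbf k$ spanning an interval $\Delta y$ gives $e^{2\omega(k)\Delta y}$, with
$$2\omega(k)=-\frac{\bar\alpha}{\epsilon}\Big(\frac{k^2}{\mu^2}\Big)^{\epsilon}\,[1+O(\epsilon^2)].\tag{2.1}$$
The sum over emissions is the bare ladder
$$\mathcal F^{(0)}(Y)=\partial_Y\big[\theta(Y)\,e^{\bar\alpha YK}\delta(\mathbf k)\big],\qquad (Kf)(\mathbf k)=\int\frac{[dq]}{q^2}f(\mathbf k-\mathbf q)+\frac{2\omega(k)}{\bar\alpha}f(\mathbf k).\tag{2.2}$$
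In four dimensions $(k^2)^{M-1}$ is an eigenfunction of $K$, with eigenvalue
$$\chi(M)=2\psi(1)-\psi(M)-\psi(1-M)=1/M+2\zeta_3M^2+O(M^4).$$

Catani and Hautmann [2] showed that the collinear poles of Eq. (2.2) factorize:
$$\mathcal F^{(0)}(N,k)=[\mathcal F(N,k)+O(\epsilon)]\,Z_f(N,\epsilon),\qquad \mathcal F(N,k)=R\,\frac{\gamma}{\pi k^2}\Big(\frac{k^2}{\mu^2}\Big)^{\gamma}.\tag{2.3}$$
Here $Z_f$ is the $\overline{\rm MS}$ collinear factor, $\gamma$ solves $\lambda\chi(\gamma)=1$, and
$$\gamma=\lambda+2\zeta_3\lambda^4+O(\lambda^6),\qquad R=1+\tfrac83\zeta_3\lambda^3-\tfrac34\zeta_4\lambda^4+O(\lambda^5).\tag{2.4}$$
Equation (2.3) also holds after integration over a disc around $k=0$. It is therefore an identity between distributions, and each order of $\mathcal F$ is a combination of $\delta(\mathbf k)$ and $[\ln^mk^2/k^2]_+$.

In this notation the result of Ref. [4] is
$$\frac{d\sigma}{d\xi_p}=\int d^2k\,d^2\bar k\;\mathcal F(N,k)\,\mathcal F(N,\bar k)\,C_{p_T}(N,\xi,\bar\xi,\xi_p).\tag{2.5}$$
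The variables $\xi,\bar\xi,\xi_p$ are $k^2,\bar k^2,p_T^2$ in units of $Q^2$. The function $C_{p_T}$ is the azimuthally averaged transverse momentum distribution for $g^*g^*\to\mathcal S$.

## 3 The vetoed transverse momentum distribution

We now give each event the weight $\prod_iu(q_i,y_i)\prod_j\bar u(\bar q_j,\bar y_j)$, with one product for each leg. We take $u$ and $\bar u$ piecewise smooth, and impose infrared safety in the form
$$|1-u(q,y)|\le{\rm const}\times\min\big(1,(q/q_0)^\delta\big),\tag{3.1}$$
uniformly in $y\geq0$, for some scale $q_0$ and some $0<\delta<2$.

At LL$x$ each parton is a separate jet, because clustering two of them removes a rapidity integration. A jet veto is thus $u=\theta(p_v-q)$. Its Laplace-space analogues are $u=e^{-\tau q}$ for transverse energy and $u=\exp(-\tau q^2e^{-y})$ for beam thrust. Vetoes confined to a rapidity range are also included. Distributions in these variables follow by differentiation or Laplace inversion.

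The weight multiplies only the real term of the kernel, so that $K$ becomes $K-W(y)$, with
$$(W(y)f)(\mathbf k)=\int\frac{[dq]}{q^2}\,[1-u(q,y)]\,f(\mathbf k-\mathbf q).\tag{3.2}$$
The weighted bare ladder is $\mathcal F^{(0)}_u(Y)=\partial_Y[\theta(Y)U(Y)\delta(\mathbf k)]$, where
$$\partial_yU(y)=\bar\alpha\,U(y)\,[K-W(y)],\qquad U(0)=1.\tag{3.3}$$
Emissions closer to the incoming parton stand further to the right.

This kernel is not scale invariant, so the power solution (2.3) no longer applies. We can nevertheless isolate the poles. The derivative with respect to $y$ of $U(y)e^{\bar\alpha(Y-y)K}$ is $-\bar\alpha U(y)W(y)e^{\bar\alpha(Y-y)K}$. Integrating it gives
$$U(Y)=e^{\bar\alpha YK}-\bar\alpha\int_0^Ydy\,U(y)W(y)\,e^{\bar\alpha(Y-y)K}.$$
The last term is a convolution in $Y$. Hence, exactly in $\epsilon$,
$$\mathcal F_u^{(0)}(N)=\mathcal M_u(N)\,\mathcal F^{(0)}(N),\qquad \mathcal M_u(N)=1-\bar\alpha\int_0^\infty dy\,e^{-Ny}\,U(y)W(y).\tag{3.4}$$
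The ladder is thus inclusive from the incoming parton down to the first factor of $W$.

It remains to show that $\mathcal M_u$ produces no poles. Call a function of $k$ *regular* if it has the following two properties. Up to logarithms, it is $O(k^{\delta-2})$ at the origin and $O(k^{-2})$ at infinity. Elsewhere it is smooth, apart from at most logarithmic singularities on finitely many circles. Then:

1. The function $(1-u)/q^2$ is regular by Eq. (3.1). Convolution with a delta function or a plus distribution only adds logarithms. Hence each order of $W\mathcal F$ is regular, and has a finite limit as $\epsilon\to0$.
2. If $f$ is regular, the integral in $Kf$ converges at infinity and at $\mathbf q=\mathbf k$. Its only pole comes from $q\to0$, and cancels against Eq. (2.1). What is left is
$$(Kf)(\mathbf k)=\int\frac{d^2q}{\pi q^2}\big[f(\mathbf k-\mathbf q)-\theta(k-q)f(\mathbf k)\big].$$
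This is again regular. In particular, $K$ preserves the power $k^{\delta-2}$ because $\chi(\delta/2)$ is finite. The $1/k^2$ singularity responsible for collinear poles is never regenerated.
3. The convolution of two regular functions is regular, so $W$ also preserves this class.

By induction, every term in the expansion of $U(y)W(y)\mathcal F$ is finite, and the $O(\epsilon)$ term of Eq. (2.3) drops out. Each term grows at most as a power of $y$, so the integral in Eq. (3.4) converges for ${\rm Re}\,N>0$.

All poles of the weighted ladder are therefore contained in the inclusive factor $Z_f$. Removing it on both legs, we obtain the $\overline{\rm MS}$ distribution at LL$x$:
$$\boxed{\;\frac{d\sigma[u,\bar u]}{d\xi_p}=\int d^2k\,d^2\bar k\;\mathcal F_u(N,k)\,\mathcal F_{\bar u}(N,\bar k)\,C_{p_T}(N,\xi,\bar\xi,\xi_p),\qquad \mathcal F_u=\mathcal M_u\mathcal F.\;}\tag{3.5}$$
Every ingredient is four-dimensional, and the hard part is the same as without the veto. For $u=\bar u=1$ we recover Eq. (2.5).

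An incoming quark must scatter at least once, and its first rung carries $C_F$ instead of $C_A$. Quark channels thus follow from the replacement $\mathcal F_u\to(C_F/C_A)[\mathcal F_u-\delta(\mathbf k)]$.

## 4 Higgs production with a jet veto

In the infinite top mass limit the hard part at $N=0$ is [4,20]
$$C_{p_T}=\sigma_{\rm LO}\int\frac{d\theta}{2\pi}\,2\cos^2\theta\;\delta\big(\xi_p-|\mathbf k+\bar{\mathbf k}|^2/Q^2\big),\tag{4.1}$$
where $\theta$ is the angle between $\mathbf k$ and $\bar{\mathbf k}$. For $u=\bar u=\theta(p_v-q)$ the operator $W$ does not depend on $y$, and Eq. (3.4) becomes
$$\mathcal F_u=\mathcal F-\lambda\,[1-\lambda(K-W)]^{-1}W\mathcal F.\tag{4.2}$$

Differentiating Eq. (3.5) with respect to $p_v$ gives the joint distribution of $p_T$ and of the leading-jet transverse momentum $p_J$. Away from $v\equiv p_T^2/p_J^2=1$ it starts with two real gluons. They have weight 1 if both come from either one of the legs, and $2\cos^2\theta$ if they come from different legs, for a total of $3+\cos2\theta$. Either gluon can be the harder one. Using Eq. (A.1), with $\cos\phi=\sqrt v/2$, we find for $0<v<4$, $v\neq1$,
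$$\frac{d\sigma}{d\ln p_J^2\,dv}=\sigma_{\rm LO}\frac{2\lambda^2}{\pi}\left[\frac{9\phi-6\pi\theta(1-v)}{v-1}+\sin2\phi-\phi+\pi\theta(1-v)\right]+O(\lambda^3).\tag{4.3}$$

Next we integrate over $p_T$. At order $\lambda^n$ the vetoed ladder vanishes for $k>np_v$, so the integral converges. By dimensional analysis,
$$\int d^2k\,\mathcal F_u=R\,J(\lambda)\Big(\frac{p_v^2}{\mu^2}\Big)^\gamma,\qquad \sigma(p_v)=\sigma_{\rm LO}\,R^2J^2\Big(\frac{p_v^2}{\mu^2}\Big)^{2\gamma}.\tag{4.4}$$

To determine $J$, set $\mu=p_v=1$, $f=\mathcal F/R$ and $f_u=\mathcal F_u/R$. Equation (4.2) is equivalent to
$$(1-\lambda K)(f_u-f)=-\lambda Wf_u.$$
We integrate this against $(k^2)^{-M}$, with $0<{\rm Re}\,M<1$, which turns $K$ into $\chi(M)$. The transform of $f_u-f$ is $A(M)-\gamma/(M-\gamma)$. The second term is the contribution of $f$ at $k>1$. The rest is integrable and has compact support, so each order of $A$ is analytic at $M=0$. We obtain
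$$M[1-\lambda\chi(M)]\Big[A(M)-\frac{\gamma}{M-\gamma}\Big]=-\lambda\int d^2k\,f_u\,(1-S_M),\tag{4.5}$$
where
$$S_M(k)=1-M\int_{q>1}\frac{d^2q}{\pi q^2}\,|\mathbf k+\mathbf q|^{-2M}.\tag{4.6}$$
The factor $M[1-\lambda\chi(M)]$ is analytic at $M=0$ and vanishes at $M=\gamma$. Both sides of Eq. (4.5) are therefore power series in $M$ and $\lambda$, and we may set $M=\gamma$. This eliminates $A$:
$$J=-\gamma^2\chi'(\gamma)+\int d^2k\,f_u(k)\,S_\gamma(k).\tag{4.7}$$

Appendix A shows that the second term starts at order $\lambda^4$, and computes it at that order. The result is
$$J=1-4\zeta_3\lambda^3+(j_4-\zeta_4)\lambda^4+O(\lambda^5),\qquad j_4=\frac1\pi\int_1^4dv\,\frac{\ln^3v}{v-1}\arccos\frac{\sqrt v}{2}.\tag{4.8}$$
The leading-jet spectrum is then
$$\frac{d\sigma}{d\ln p_J^2}=2\lambda\,\sigma_{\rm LO}\Big[1-\tfrac23\zeta_3\lambda^3+\big(2j_4-\tfrac72\zeta_4\big)\lambda^4+O(\lambda^5)\Big]\Big(\frac{p_J^2}{\mu^2}\Big)^{2\gamma}.\tag{4.9}$$

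For $p_v\ll Q$ the cross section is also a product of two beam functions and of $N$-independent factors. Equation (4.4) thus fixes the LL$x$ limit of the gluon jet-veto matching coefficient at $\mu=p_v$:
$$RJ=1-\tfrac43\zeta_3\lambda^3+\big(j_4-\tfrac74\zeta_4\big)\lambda^4+O(\lambda^5).\tag{4.10}$$
This coefficient has been computed at two loops [21]. The two corrections shown are predictions for three and four loops.

## 5 Relation to beam-thrust resummation

Beam thrust measures $t=k^-\sum_iq_i^+$ on each leg, where $q^+q^-=q^2$. Its Laplace transform corresponds to $u=\exp(-\tau q^2e^{-y})$. We define
$$t_0=e^{-\gamma_E}/\tau,\qquad L=\ln(k^2/t_0),\qquad a=\alpha_s(t_0)/\pi,\qquad a_L=\alpha_s(k^2)/\pi.$$

For $t_0,k^2\ll Q^2$ at fixed $z$, each leg is described by the fully differential beam function [22,23]. We study the matching kernel of its unpolarized component,
$$\mathcal I_i(N,L;\mu)=\pi k^2\int_0^1dz\,z^N\int_0^\infty dt\,e^{-\tau t}\,\mathcal I_{gi}(t,z,k^2,\mu),$$
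as a row vector with index $i=g,q$. At LL$x$, $\mathcal I_g=\pi k^2\mathcal F_u$.

We use two known properties [13,22]. First, integration over $k$ gives the $N$-jettiness beam function. Second, both beam functions obey
$$\frac{d\ln\tilde B}{d\ln\mu^2}=\Gamma_{\rm cusp}\ln\frac{\mu^2}{t_0}+\frac{\gamma_B}{2},\qquad \Gamma_{\rm cusp}=C_Aa(1+\kappa a+\dots),\qquad \frac{\gamma_B}2=ba+\dots,\tag{5.1}$$
with the coupling evaluated at $\mu$, and
$$b=\frac{11C_A-2n_f}{12},\qquad \kappa=C_A\Big(\frac{67}{36}-\frac{\zeta_2}2\Big)-\frac{5n_f}{18}.$$

At fixed $L$, the integrand of Eq. (3.4) falls as $e^{-y}$ up to powers of $y$, so $\mathcal M_u$ has no poles at $N=0$. The LL$x$ terms at $\mu^2=t_0$ are then simply
$$\mathcal I_g=\gamma R\,e^{\gamma L}.\tag{5.2}$$
Their integral over $L$ diverges, and it is cut off only by the kinematic limit $L\lesssim Y$. This is the source of the double logarithms, as it is for the total cross section with a pointlike coupling [20]. We therefore need the kernel at large $L$, including the terms in which powers of $L$ replace powers of $1/N$.

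**The bare kernel.** A parton with transverse momentum of order $k$ survives the veto only if $y\gtrsim L$. The partons which build up $k$ thus occupy an interval of length $Y-L$. A gap of length $L$ separates them from the hard vertex.

Real gluons in the gap have $q^2\lesssim t_0e^y\ll k^2$. Those which feel the measurement are soft, and lie at larger angles than the energetic partons. They are therefore emitted coherently by two light-like adjoint lines. After expansion in $q/k$ their integrals constrain only plus momenta, so they are scaleless. Up to powers of $e^{-L}$, the bare kernel is then a series in $\alpha_sk^{2\epsilon}$ whose coefficients depend on the two intervals $Y-L$ and $L$.

At fixed $Y-L$, the dependence on $L$ comes from virtual corrections to the exchange across the gap. This is a Regge limit. There is at most one power of $L$ per loop, and $e^{2\omega(k)L}$ gives both the leading powers and the whole one-loop dependence [18]. The Mellin transform gives a factor $e^{-NL}$, and turns powers of $Y-L$ into poles in $N$.

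At order $\alpha_s^n$ the bare kernel is thus $e^{-NL}$ times a sum of terms
$$N^{-j}L^l,\qquad j+l\le n,\qquad l\le n-1.\tag{5.3}$$
In the gluon channel, the terms with $j+l=n$ add up to $\pi k^2\mathcal F^{(0)}e^{2\omega(k)L}$.

**Renormalization.** We first choose $\mu=k$. By Eq. (5.1), the ultraviolet pole factor is $e^{-\bar\alpha L/\epsilon}$, up to terms with fewer logarithms. Dividing by it cancels $e^{2\omega L}$ up to $O(\epsilon)$, by Eq. (2.1). Dividing by $Z_f$ turns $\mathcal F^{(0)}$ into $\mathcal F$. Hence
$$\mathcal I_i(N,L;k)=e^{-NL}\,h_i(N,a_L,L),$$
where $h_i$ again has the form (5.3). Its leading terms are $(c_i/C_A)\gamma R$, with $c=(C_A,C_F)$, and its second-order term does not depend on $L$.

We then evolve to $\mu^2=t_0$, using Eq. (5.1) and the singlet anomalous dimension matrix $P(N,a)$. The resummed transverse momentum dependence for $k^2\gg t_0$ is
$$\boxed{\;\mathcal I(N,L;\sqrt{t_0})=e^{-NL}\,h(N,a_L,L)\,E(L),\qquad \frac{dE}{dL}=\Big[P(N,a_L)-\Gamma_{\rm cusp}(a_L)L-\frac{\gamma_B(a_L)}2\Big]E,\;}\tag{5.4}$$
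with $E(0)=1$.

**The three highest towers.** Towers of double logarithms are ordered by the counting $a\sim N^2$, $L\sim1/N$. A term (5.3) of $h$ is then of order $N^{2n-j-l}$. Three towers require $h$ up to order $N^3$, so only $n\le3$ can contribute. Moreover, the terms with $j+l=n$ vanish for $n=2,3$, because $\gamma R=\lambda+O(\lambda^4)$.

The first-order term comes from a single emission. At large $L$,
$$\frac{a_L}2\int_0^1dz\,z^N\Big[\frac{2c_i}z+O(1)\Big]e^{-\tau k^2z/(1-z)}\;\longrightarrow\; a_Lc_i\,\Gamma(N)\,(\tau k^2)^{-N}.$$
Therefore
$$h=\frac{a_L}{N}\Big(1+\frac{\zeta_2}2N^2\Big)c+\frac{a_L^2}{N}\,\eta+O(N^4),\tag{5.5}$$
where $\eta=(\eta_g,\eta_q)$ is a pair of two-loop constants.

To the same accuracy $da_L/dL=-ba_L^2$, and the known anomalous dimensions [24] give
$$P-\frac{\gamma_B}{2}=\frac aN\,G+\frac{a^2}N\,\rho,\qquad G=G_0+NG_1+N^2G_2,\tag{5.6}$$
$$G_0=\begin{pmatrix}C_A&C_F\\0&0\end{pmatrix},\qquad G_1=\begin{pmatrix}-\frac{11}6C_A&-\frac34C_F\\ \frac13n_f&-b\end{pmatrix},$$
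$$G_2=\begin{pmatrix}(\frac{67}{36}-\zeta_2)C_A&\frac78C_F\\-\frac{13}{36}n_f&(\frac58-\zeta_2)C_F\end{pmatrix},\qquad \rho=\frac1{36}\begin{pmatrix}n_f(6C_F-23C_A)&C_F(9C_A-20n_f)\\20C_An_f&20C_Fn_f\end{pmatrix}.$$

Integration over $k$ now gives the Laplace-space $N$-jettiness kernel at $\mu^2=t_0$:
$$\tilde I_{gi}(N)=\delta_{gi}+\int_0^\infty dL\,e^{-NL}\,[hE]_i.\tag{5.7}$$
Here we have dropped the corrections from $L<0$ and those suppressed by powers of $e^{-L}$. Their integrals converge at $N=0$, so at order $a^n$ they have poles of order at most $n$. By Eq. (5.2), the poles of order $n$ are proportional to $R-1$, which starts at $n=3$. Equations (5.4)–(5.7) therefore determine all poles of order $2n$, $2n-1$ and $2n-2$, for every $n$.

Fixed-order results are usually quoted for the coefficient $I_{gi}$ of $\delta(t)$. A term $t^s$ in the cumulative distribution corresponds to $e^{\gamma_Es}\Gamma(1+s)\,t_0^s$ in Laplace space. Thus $I=(1-\frac12\zeta_2\partial^2+\dots)\tilde I$, where $\partial=\partial/\partial\ln t_0$ at fixed $\mu$. The evolution equations fix these derivatives, and to our accuracy
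$$I=\tilde I-\tfrac12\zeta_2\,\tilde I\,\big(\bar\alpha+a^2G_0^2/N^2\big).\tag{5.8}$$

In the leading tower, Eq. (5.4) reduces to $\mathcal I_g=\lambda\,e^{(\lambda-N)L-\bar\alpha L^2/2}$. With $\nu=\bar\alpha/N^2$, its integral is
$$I_{gg}=1+\sqrt{\frac{\pi\nu}2}\;e^{(1-\nu)^2/2\nu}\,{\rm erfc}\Big(\frac{1-\nu}{\sqrt{2\nu}}\Big)\simeq1+\nu+\nu^3-5\nu^4+36\nu^5+\dots\tag{5.9}$$
Without the gap factor $e^{-\bar\alpha L^2/2}$ the series would be geometric. With it, the two-loop term cancels and the four-loop coefficient becomes $-5$.

## 6 Comparison to fixed order

We write $I=\sum_na^nI^{(n)}$. A pole $N^{-m-1}$ corresponds to $zI(z)=\ln^m(1/z)/m!$. The expansion of Eq. (5.7) is carried out in Appendix B, and below we display only the three highest towers.

At two loops it gives
$$I^{(2)}=\frac{cG_1-bc}{N^3}+\frac{\eta+cG_2-\zeta_2C_Ac}{N^2}.\tag{6.1}$$
The small-$z$ limit of the exact result, Eqs. (3.6)–(3.8) of Ref. [14], is
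$$I^{(2)}_{gg}=\frac{-\frac{11}4C_A^2+\frac16C_An_f+\frac13C_Fn_f}{N^3}+\frac{(\frac{67}{12}-\frac72\zeta_2)C_A^2-\frac{23}{36}C_An_f-\frac7{36}C_Fn_f}{N^2},$$
$$\frac{I^{(2)}_{gq}}{C_F}=\frac{-\frac{31}{12}C_A+\frac13n_f}{N^3}+\frac{(\frac{349}{72}-\frac52\zeta_2)C_A+(\frac58-\zeta_2)C_F-\frac59n_f}{N^2}.$$
The fourth-order poles are absent, as predicted, and the triple poles agree. The double poles fix
$$\eta_i=\rho_{gi}+\Big(\frac{67}{18}-\frac32\zeta_2\Big)C_Ac_i.\tag{6.2}$$

No free constant remains. At three loops we find
$$\begin{aligned}I^{(3)}_{gg}={}&\frac{C_A^3}{N^6}+\frac{C_A(11C_A^2-C_An_f-C_Fn_f)}{3N^5}\\&+\frac{1}{N^4}\Big[\Big(\frac{229}{36}+\frac32\zeta_2\Big)C_A^3-\frac{17}9C_A^2n_f-C_AC_Fn_f+\frac{C_An_f^2}{18}+\frac{2C_Fn_f^2}9\Big],\\ \frac{I^{(3)}_{gq}}{C_F}={}&\frac{C_A^2}{N^6}+\frac{10C_A^2-2C_An_f+C_Fn_f}{3N^5}\\&+\frac1{N^4}\Big[\Big(\frac{89}{12}-\frac{\zeta_2}2\Big)C_A^2+\Big(2\zeta_2-\frac54\Big)C_AC_F-\frac{97}{36}C_An_f+\frac{C_Fn_f}9+\frac{n_f^2}6\Big].\end{aligned}\tag{6.3}$$
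These agree, in every colour structure, with the $\ln^5z$, $\ln^4z$ and $\ln^3z$ terms of Eqs. (B.1) and (B.2) of Ref. [15].

At four loops we predict
$$\begin{aligned}I^{(4)}_{gg}={}&-\frac{5C_A^4}{N^8}+\frac1{N^7}\Big[-\frac{99}4C_A^4+\frac52C_A^3n_f+2C_A^2C_Fn_f\Big]\\&+\frac1{N^6}\Big[-\Big(\frac{3707}{144}+12\zeta_2\Big)C_A^4+\frac{289}{36}C_A^3n_f+5C_A^2C_Fn_f-\Big(\frac5{12}C_A^2+C_AC_F-\frac{C_F^2}9\Big)n_f^2\Big].\end{aligned}\tag{6.4}$$
The $gq$ channel is given by Eq. (B.2).

The transverse momentum dependence can also be tested directly. For $1\ll L\ll Y$ and general $\mu$, the $t_0$-dependent part of our second-order result in $z$ space is
$$\bar\alpha^2\Big[(Y-L)\ln\frac{k^2}{\mu^2}+\frac12\ln^2\frac{\mu^2}{t_0}-\frac12L^2\Big].$$
This is linear in $\ln t_0$, and Laplace inversion gives, for $t>0$,
$$z\,\mathcal I_{gg}(t,z,k^2,\mu)=\frac{2\bar\alpha^2}{\pi tk^2}\ln\frac{k^2}{\mu^2}.\tag{6.5}$$
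The exact two-loop kernel, Eqs. (2.11), (3.3) and (B.5) of Ref. [23], has the same limit when $z\to0$ and then $k^2/t\to\infty$.

Finally, we consider the quark beam function. At small $x$ the quark operator couples to the ladder through the aligned-jet limit of the $\gamma^*\to q\bar q$ wave function [25]. This is $\mathbf l/(l^2+\zeta Q^2)$, where $\zeta\ll1$ is the fraction of the photon's plus momentum carried by the antiquark. Thus $\zeta Q^2=t$. For $t>0$ the $k$ integral converges, so Eq. (5.2) applies and there are no double logarithms:
$$\begin{aligned}\mathcal I_{qg}(t,N)&=\frac{\alpha_sT_F}{2\pi}\int d^2k\,\frac{\mathcal F(N,k)}{k^2}\int\frac{d^2l}\pi\left|\frac{\mathbf l}{l^2+t}-\frac{\mathbf l-\mathbf k}{(\mathbf l-\mathbf k)^2+t}\right|^2\\&=\frac{\alpha_sT_F}{\pi t}\,R\,\Big(\frac t{\mu^2}\Big)^\gamma\,\frac{\Gamma(1+\gamma)\Gamma(1-\gamma)^2\Gamma(3-\gamma)}{\Gamma(4-2\gamma)}.\end{aligned}\tag{6.6}$$
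The normalization is fixed by the one-loop splitting function. To obtain the second line, use Parseval's theorem to write the $l$ integral as $2t\int dr^2K_1^2(\sqrt t\,r)[1-J_0(kr)]$, and then
$$\int dk^2(k^2)^{\gamma-2}[1-J_0(kr)]=\frac{(r^2/4)^{1-\gamma}\,\Gamma(\gamma)}{(1-\gamma)\Gamma(2-\gamma)},$$
$$t\int dr^2K_1^2(\sqrt t\,r)\Big(\frac{r^2}4\Big)^{1-\gamma}=t^{\gamma-1}\,\frac{\Gamma(3-\gamma)\Gamma(2-\gamma)^2\Gamma(1-\gamma)}{\Gamma(4-2\gamma)}.$$

At this accuracy the cumulative quark beam function is independent of $\mu$. This requires $\gamma I_{qg}+\gamma_{qg}=t\,\mathcal I_{qg}$ at $t=\mu^2$. In units of $\alpha_sT_F/3\pi$, Eq. (6.6) and Ref. [2] give
$$t\,\mathcal I_{qg}=1+\tfrac{13}6\lambda+\tfrac{40}9\lambda^2+\big(\tfrac{242}{27}+\tfrac23\zeta_3\big)\lambda^3+\dots,\qquad \gamma_{qg}=1+\tfrac53\lambda+\tfrac{14}9\lambda^2+\big(\tfrac{82}{81}+2\zeta_3\big)\lambda^3+\dots$$
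Hence
$$I_{qg}=\frac{\alpha_sT_F}{3\pi}\Big[\frac12+\frac{26}9\lambda+\Big(\frac{644}{81}-\frac43\zeta_3\Big)\lambda^2+\dots\Big].\tag{6.7}$$
With $T_F=1/2$, the last term gives $zI^{(3)}_{qg}=C_A^2(\frac29\zeta_3-\frac{322}{243})\ln z$, in agreement with Eq. (B.3) of Ref. [15]. This comparison also tests the factor $R$.

## 7 Outlook

A veto on radiation leaves unchanged both the off-shell hard part and the collinear subtraction of high-energy factorization. Its whole LL$x$ effect is the operator $\mathcal M_u$ of Eq. (3.4). Known hard parts, including that with finite quark masses [6], can therefore be used directly for vetoed distributions.

For a general weight the accuracy is LL$x$. For beam thrust we have resummed three towers, the last of which takes two constants from the two-loop calculation. The four-loop terms (6.4) and the jet-veto coefficients (4.10) have not been compared to an exact calculation. A fourth tower would require further terms of $h$ in Eq. (5.4), among them the two-loop gluon Regge trajectory. Phenomenological applications would also need running-coupling resummation and matching to fixed order.

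## Appendix A: Jet-veto integrals

Write the softer of two transverse momenta as $w$ times the harder one, with $w=|w|e^{i\theta}$ complex. Put $1+w=\sqrt v\,e^{i\psi}$. Then $|w|<1$ means $|\psi|<\phi$, with $\cos\phi=\sqrt v/2$, and $d^2w=\frac12dv\,d\psi$. At the endpoints $w=e^{\pm2i\phi}$. The integrals over $\psi$ are elementary:
$$\frac1{2\pi}\int_{-\phi}^\phi\frac{d\psi}{|w|^2}=\frac{3\phi-2\pi\theta(1-v)}{\pi(v-1)},\qquad \frac1{2\pi}\int_{-\phi}^\phi d\psi\,\frac{\cos2\theta}{|w|^2}=\frac{\sin2\phi-\phi+\pi\theta(1-v)}\pi.\tag{A.1}$$

The azimuthal average of $|\mathbf k+\mathbf q|^{-2M}$ is
$$k_>^{-2M}\,{}_2F_1(M,M;1;k_<^2/k_>^2)=k_>^{-2M}\big[1+M^2{\rm Li}_2(k_<^2/k_>^2)+O(M^3)\big],$$
where $k_>$ and $k_<$ are the larger and smaller of $k$ and $q$. Equation (4.6) then gives
$$S_M=-M^3{\rm Li}_3(k^2)+O(M^4)\quad(k<1),\qquad S_M=\tfrac12M^2\ln^2k^2+O(M^3)\quad(k>1).$$

Since $S_M(0)=0$, delta functions in $f_u$ do not contribute to Eq. (4.7). For $0<k<1$ we have $f_u=\lambda/(\pi k^2)+O(\lambda^2)$, which contributes $-\zeta_4\lambda^4$.

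The region $k>1$ requires two real gluons. Let $\ell<0$ be the logarithm of the harder squared momentum, so that $\ln k^2=\ell+\ln v$. This region contributes
$$2\lambda^4\int_1^4dv\,\frac{3\phi}{\pi(v-1)}\int_{-\ln v}^0d\ell\;\frac{(\ell+\ln v)^2}2=j_4\lambda^4.$$
Adding $-\gamma^2\chi'(\gamma)=1-4\zeta_3\lambda^3+O(\lambda^5)$ gives Eq. (4.8).

## Appendix B: Expansion of the gluon beam function

For $\rho=0$, and with $a_L=a/(1+baL)$, the solution of Eq. (5.4) is $E=\exp(aD_1+a^2D_2+a^3D_3+\dots)$. To the accuracy needed,
$$D_1=\frac{GL}N-\frac{C_AL^2}2,\qquad D_2=-\frac{bGL^2}{2N}+\frac{bC_AL^3}3-\frac{\kappa C_AL^2}2,\qquad D_3=\frac{b^2GL^3}{3N}-\frac{b^2C_AL^4}4.$$

Any row vector $V$ satisfies $VG_0=V_g\,c$. The matrix $\rho$ is needed only to first order, and it adds to $hE$ the term
$$\frac{a^3}{N^2}\,e^{-\bar\alpha L^2/2}\int_0^LdL'\,e^{\lambda(L-L')}\Big[c\rho+\frac{(c\rho)_g}{C_A}\big(e^{\lambda L'}-1\big)c\Big].\tag{B.1}$$

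We expand in $a$, use $\int_0^\infty dL\,e^{-NL}L^m=m!/N^{m+1}$, and apply Eq. (5.8). This gives
$$I^{(n)}=\frac{c\,\Pi_n}{N^{2n}}+\frac{r_n}{N^{2n-2}},\tag{B.2}$$
where $c\,\Pi_n$ is to be expanded to order $N^2$, and
$$\begin{aligned}\Pi_2&=G-C_A-bN,\\ \Pi_3&=G^2-3C_AG+3C_A^2+bN(5C_A-3G)+N^2(2b^2-\kappa C_A),\\ \Pi_4&=G^3-6C_AG^2+15C_A^2G-15C_A^3-bN(6G^2-26C_AG+35C_A^2)+N^2(3\kappa C_A^2-15b^2C_A).\end{aligned}$$
The vectors $r_n$ collect the terms in $\eta$, those of Eq. (B.1), and the explicit $\zeta_2$ terms of Eqs. (5.5) and (5.8):
$$\begin{aligned}r_2&=\eta-\zeta_2C_Ac,\\ r_3&=c\rho+\eta_gc-C_A\eta,\\ r_4&=(c\rho)_g\,c-2C_A\,c\rho+3C_A^2\eta-2C_A\eta_gc-3\zeta_2C_A^3c.\end{aligned}$$

With $c_1=cG_1$, $c_2=cG_2$ and $c_{11}=cG_1^2$, the required powers of $G$ are
$$\begin{aligned}cG&=C_Ac+Nc_1+N^2c_2,\\ cG^2&=C_A^2c+N(C_Ac_1+c_{1g}c)+N^2(C_Ac_2+c_{11}+c_{2g}c),\\ cG^3&=C_A^3c+N(C_A^2c_1+2C_Ac_{1g}c)+N^2\big[C_A^2c_2+C_Ac_{11}+c_{1g}c_1+(2C_Ac_{2g}+c_{11g})c\big],\end{aligned}$$
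where a final subscript $g$ denotes the gluon component. Substituting Eqs. (5.6) and (6.2) gives Eqs. (6.3) and (6.4).
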